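# PT symmetric Schrödinger operators with real spectrum: analytic, polynomial and Gevrey potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=-d^2/dx^2+V$ act in $L^2(\mathbb R)$, where $V$ is $\mathcal{PT}$ symmetric, locally bounded, and asymptotic at $+\infty$ to $vx^m$, with $m\ge1$ and $\operatorname{Im}v>0$. No smoothness is assumed. We prove that if the spectrum of $H$ is real, then $V$ is the boundary value of a function meromorphic in the lower half-plane. This establishes a precise form of a conjecture of Bender, Hook and Mead. We then consider $V=x^2+igW$, with $W$ real, odd and asymptotic to $x^a$. For $a>1$, the number of non-real eigenvalues is finite throughout an interval of couplings if and only if $W$ is a polynomial. For $0<a<1$, Gevrey regularity of order $1/a$ is necessary for real spectrum. The corresponding symbol estimates are sufficient at small coupling, in every dimension.

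## 1. Introduction

A Schrödinger operator whose potential satisfies $V(-x)=\overline{V(x)}$ is called $\mathcal{PT}$ symmetric. Its spectrum can be real even when the operator is far from self-adjoint. The known proofs of this fact are mainly of two kinds.

- Perturbative proofs need no regularity, but they need a weak imaginary part. Caliceti, Graffi and Sjöstrand [6, 7] obtain real spectrum for $H_0+igW$, with $H_0$ a suitable harmonic oscillator, $g$ small, and $W$ any real, odd, *bounded* function. See also [13].
- Proofs in the complex domain allow a strong imaginary part, as in $ix^3$ or the Bender–Boettcher potentials $x^2(ix)^\epsilon$ [2, 3]. They use the analytic continuation of the potential [8, 10, 16, 17, 18]. So does the semiclassical result [5].

Two questions follow. (i) Is analyticity only a tool in the second group of proofs, or does the reality of the spectrum force it? (ii) How strong can the imaginary part become before regularity is needed, and how much regularity is then needed?

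Concerning (i), Bender, Hook and Mead [4] conjectured from computations for $(ix)^s|x|^t$ that analyticity is necessary, apart from rare exceptions. The closest rigorous results known to us treat special classes of potentials. A jump can displace the semiclassical spectrum of an analytic potential [15]. Random $\mathcal{PT}$ symmetric perturbations make most eigenvalues non-real [20]. Among polynomial potentials, and under a coprimality condition, infinitely many real eigenvalues force $\mathcal{PT}$ symmetry up to a translation [18]. We know of no earlier result that deduces regularity of a general potential from the reality of its spectrum.

We answer both questions in one dimension, for potentials with power behaviour at infinity. First, let $V$ be $\mathcal{PT}$ symmetric and locally bounded, with
$$V(x)=vx^m+o(x^m)\quad(x\to+\infty),\qquad m\ge1,\quad \operatorname{Im}v>0. \tag{1.1}$$
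If the single operator $-d^2/dx^2+V$ has real spectrum, then $V$ continues meromorphically to the whole lower half-plane. It is even enough that $\operatorname{Im}\lambda=o(|\lambda|)$ along the eigenvalues. If the same holds for $gV$ with $g$ in an interval, then $V$ has no poles and $V\sim\pm|v|(ix)^m$. The asymptotic forms found in [2, 3] are thus the only possible ones.

Second, consider the family of [7] with an unbounded perturbation:
$$H(g)=-\frac{d^2}{dx^2}+x^2+igW(x),\qquad W\text{ real and odd},\quad W(x)\sim x^a\ \ (x\to+\infty). \tag{1.2}$$
Real spectrum for an interval of couplings forces $W$ to be of Gevrey class $1/a$ if $0<a<1$, analytic if $a=1$, and **a polynomial** if $a>1$. The last statement is a converse to Shin's theorem [18]. For $0<a<1$ we also prove that Gevrey symbol estimates of order $1/a$ give real spectrum at small coupling, for all the $d$-dimensional oscillators of [7]. Hence the exponent $1/a$ is sharp, and $a=1$ is exactly where analyticity becomes necessary. We do not prove a sufficient condition for general complex potentials of the form (1.1).

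The mechanism has analogues for periodic potentials. There, exponentially small gaps imply analyticity [21], and potentials holomorphic in a half-plane can have real spectrum [11].

In Section 2 we prove the necessity of regularity, by a potential-theoretic estimate of the Weyl function and a continuation of the Gelfand–Levitan determinant. In Section 3 we prove the sufficient condition by averaging. In Section 4 we apply these results to (1.2) and to the potentials $gV$.

## 2. Analyticity of $\mathcal{PT}$ symmetric potentials with real spectrum

Set $\Pi=\{z:\operatorname{Im}z<0\}$. Holomorphic extensions from the real axis are always understood to be continuous up to the axis. Potentials that agree almost everywhere are identified. The letters $c,C$ denote positive constants which may change from line to line.

**Definition 2.1.** A potential $V\in L^\infty_{\rm loc}(\mathbb R;\mathbb C)$ with $V(-x)=\overline{V(x)}$ is *admissible* if $V=V_0+q$ on $x\ge0$, where $q(x)=o(x^a)$ as $x\to+\infty$ and, for some $m\ge1$, one of the following holds:

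- (I) $V_0=vx^m$, with $v=|v|e^{i\theta}$, $v\neq0$, $0<\theta<\pi$, and $a=m$.
- (II) $V_0=x^m+igx^a$, with $g>0$ and $\max(0,m/2-1)<a<m$. In this case we put $\theta=0$.

Let $H=-d^2/dx^2+V$ on its maximal domain in $L^2(\mathbb R)$. We say that $H$ has *asymptotically real spectrum* if $\operatorname{Im}\lambda=o(|\lambda|^{a/m})$ as $\lambda\to\infty$ through the eigenvalues of $H$.

This condition holds in particular if only finitely many eigenvalues are non-real. The opposite sign of $\operatorname{Im}V$ is covered by complex conjugation, which exchanges the two half-planes. Define
$$\gamma=\frac{2(a+1)}m-1>0,\qquad \tau(x)=\exp\Big(-\frac12\int_0^x(x-y)V(y)\,dy\Big).$$
Thus $V=-2(\log\tau)''$. We have $\gamma>1$ exactly when $a>m-1$, which is always the case for type (I).

**Theorem 2.2.** *Let $V$ be admissible, and let $H$ have asymptotically real spectrum.*

1. *If $\gamma>1$, then $\tau$ extends holomorphically to $\Pi$, and*
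$$\log|\tau(z)|\le CN(z)^C,\qquad N(z):=1+|z|+|\operatorname{Im}z|^{-1}. \tag{2.1}$$
2. *If $\gamma=1$, then $\tau$ extends holomorphically to the strip $-g/m<\operatorname{Im}z<0$.*
3. *If $\gamma<1$, then for each bounded interval $I$ the function $\tau$ has a continuous extension to a rectangle $\operatorname{Re}z\in I$, $-y_0<\operatorname{Im}z\le0$. Its distributional derivative in the interior satisfies*
$$|\bar\partial\tau(z)|\le C\exp\big(-c|\operatorname{Im}z|^{-\gamma/(1-\gamma)}\big). \tag{2.2}$$

**Remarks**

1. In Assertions 1 and 2, $V$ is the distributional boundary value of the meromorphic function $-2(\log\tau)''$. Its poles do not accumulate at any real point.
2. The analyticity is in general one-sided. For $0<\epsilon<1$ the potential $x^2(ix)^\epsilon$ is of type (I), has real spectrum [8], and has a branch point at $0$.
3. Two admissible potentials with $\gamma\ge1$ and asymptotically real spectrum coincide if they agree on an interval. Indeed, their meromorphic extensions then agree near that interval.

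**Examples.** Let $q\not\equiv0$ be $\mathcal{PT}$ symmetric, locally bounded, $o(|x|^3)$, and zero on some interval. The spectrum for $ix^3$ is real [8, 17]. By Remark 3, the operator $-d^2/dx^2+ix^3+q$ therefore has infinitely many eigenvalues with $|\operatorname{Im}\lambda|\ge c|\lambda|$, however small and smooth $q$ may be.

The same conclusion holds for the potentials $(ix)^s|x|^t$ of [4], with $0<s<2$ and $s+t\ge1$, unless $t$ is an even integer. Indeed, their continuation through $\Pi$ from $x>0$ to $x<0$ equals $e^{-i\pi t}V(x)$.

The proof of Theorem 2.2 has two steps, Propositions 2.4 and 2.6. The first shows that the real part of the Weyl function is exponentially small at high energy. The second shows that this real part is the only obstruction to continuing $\tau$. We begin by recalling the Weyl solution.

Given a bounded open set of values of $\lambda$, choose $L$ so that on this set
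$$\operatorname{Re}\big(e^{-i\theta/2}(V(x)-\lambda)\big)\ge cx^m\ge1\qquad(x\ge L). \tag{2.3}$$
Since also $\operatorname{Re}e^{-i\theta/2}>0$, the Lax–Milgram lemma gives a unique solution $\psi=\psi_\lambda$ of $\psi''=(V-\lambda)\psi$ with $\psi(L)=1$ and $\psi',\,x^{m/2}\psi\in L^2(L,\infty)$. It is holomorphic in $\lambda$, and a change of $L$ multiplies it by a constant. Put
$$\mu(x,\lambda)=-\psi_\lambda'(x)/\psi_\lambda(x),\qquad \mu(\lambda)=\mu(0,\lambda).$$
Integration by parts gives
$$-\psi'(x)\overline{\psi(x)}=\int_x^\infty\big(|\psi'|^2+(V-\lambda)|\psi|^2\big)\,dy. \tag{2.4}$$
The equation and the Sobolev inequality on a unit interval give
$$|\psi(x)|^2+|\psi'(x)|^2\le C(1+|\lambda|+x^m)^2\int_x^{x+1}|\psi|^2\qquad(x\ge0). \tag{2.5}$$
Fix $x_0\ge1$ such that $\operatorname{Im}V\ge1$ on $[x_0,\infty)$.

**Lemma 2.3.** *There is $R_0\ge1$ such that, if $\lambda=k^2$ with $\operatorname{Re}k\ge R_0$ and $\operatorname{Im}k\le0$, then $\psi(0)\ne0$ and*
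$$|\psi(0)|^{-2}\int_0^\infty|\psi|^2\le|\mu(\lambda)|\le C|k|^4 .$$

**Proof.** We claim that $\int_0^\infty(\operatorname{Im}V-\operatorname{Im}\lambda-1)|\psi|^2\ge0$. Let $C_0=1+\sup_{[0,x_0]}|V|$. The claim is clear if $\operatorname{Im}\lambda\le-C_0$.

Otherwise $\operatorname{Im}k=O(1/|k|)$. On a fixed bounded interval we then have
$$\psi=c_1e^{ikx}+c_2e^{-ikx}+O\big((|c_1|+|c_2|)/|k|\big),$$
so $\int_I|\psi|^2=(|I|+o(1))(|c_1|^2+|c_2|^2)$ for each fixed interval $I$. Choose a unit interval in $[x_0,\infty)$ on which $\operatorname{Im}V-1\ge2C_0x_0$. For $R_0$ large, its contribution exceeds the modulus of any negative contribution from $[0,x_0]$. This proves the claim.

The imaginary part of (2.4) now gives $\int_0^\infty|\psi|^2\le|\psi(0)\psi'(0)|$. Together with (2.5) at $x=0$, this proves the lemma. ∎

Define $\beta>0$ by
$$\beta=2|v|^{-1/m}\sin\frac\theta m\int_0^1\sqrt{1-s^m}\,ds\quad\text{for type (I)},\qquad \beta=g\int_0^1\frac{s^a\,ds}{\sqrt{1-s^m}}\quad\text{for type (II)}.$$
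We can now state the first step.

**Proposition 2.4.** *If $H$ has asymptotically real spectrum, then*
$$|\operatorname{Re}\mu(k^2)|\le\exp\big(-(\beta-o(1))k^\gamma\big),\qquad k\to+\infty. \tag{2.6}$$

For the proof we rescale. Let $\Lambda=k^2\to+\infty$, and set
$$X=\Lambda^{1/m},\qquad b=X^a,\qquad \kappa=bX\Lambda^{-1/2}=k^\gamma,\qquad \lambda=\Lambda+b\zeta,\quad|\zeta|<r.$$
The radius $r$ and an open disc $\Omega\subset\Pi\cap\{|\zeta|<r\}$ are chosen as follows.

- For type (I) we have $b=\Lambda$. Take $r=3$, and fix $\delta>0$ with $\theta+4\delta<\pi$. Let $\Omega$ be a small disc near $-2$ on which $|\arg(-1-\zeta)|<\delta$.
- For type (II) we have $\eta:=b/\Lambda\to0$. Take $r=7g$ and $\Omega=\{|\zeta+5ig|<g\}$.

Take $L=L_0X$, with $L_0\geq2$ fixed and so large that (2.3) holds. For type (I) we also require $|v|L_0^m>4$. With square roots chosen to have non-negative real part, put
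$$p(x)=\sqrt{V_0(x)-\lambda},\qquad S(\lambda)=\int_0^L\operatorname{Re}p\,dx.$$
Call $\zeta$ *good* if $\zeta=0$, $\zeta\in\Omega$ or $\bar\zeta\in\Omega$.

**Lemma 2.5.** *As $\Lambda\to+\infty$:*

1. *$\log(|\psi_\lambda(0)|+|\psi_\lambda'(0)|)\le S(\Lambda)+O(\kappa)$, uniformly for $|\zeta|<r$.*
2. *$\log|\psi_\lambda(0)|=S(\lambda)+o(\kappa)$ for each good $\zeta$.*
3. *$\mu(\lambda)=(1+o(1))\sqrt{-\lambda}$ for each good $\zeta\ne0$.*

**Proof.** Let $\zeta$ be good. Then $V_0(x)-\lambda\notin(-\infty,0]$ for $x>0$, so $p$ is absolutely continuous on $[0,L]$. Moreover,
$$|p|^2\ge c\Lambda\quad\text{for type (I)},\qquad |p|^2\ge c(|x^m-\Lambda|+b)\quad\text{for type (II)}.$$
For the second bound, note that $x/X\to1$ wherever $x^m-\Lambda=O(b)$. At such points
$$|\operatorname{Im}p^2|=b\,|g-\operatorname{Im}\zeta+o(1)|\ge cb. \tag{2.7}$$
These bounds give $\int_0^L|p'/p|=O(\log\Lambda)$. Since $\sup_{[0,L]}|q|=o(b)$, they also give
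$$\int_0^L\frac{b}{|p|}=O(\kappa),\qquad\int_0^L\frac{|p'|+|q|}{|p|}=o(\kappa). \tag{2.8}$$
Set $A=p\psi-\psi'$ and $B=p\psi+\psi'$. Then
$$A'=-pA+(p'-q)\psi,\qquad B'=pB+(p'+q)\psi,\qquad\psi=\frac{A+B}{2p}. \tag{2.9}$$
By (2.3)–(2.5), $|\psi_\lambda'(L)|\le C\Lambda^2$ for all $|\zeta|<r$.

To prove Assertion 1, use the function $p$ belonging to $\zeta=0$, and replace $q$ by $q-b\zeta$ in (2.9). The assertion follows from (2.8) and Gronwall's inequality for $|A|+|B|$.

Now let $\zeta$ be good. Put $x_1=x_0$ if $\zeta=0$, and $x_1=0$ otherwise. We claim that
$$\psi(x)\ne0,\qquad|p(x)+\mu(x,\lambda)|\ge c|p(x)|\qquad(x_1\le x\le L). \tag{2.10}$$
By (2.4), it suffices to find a real linear form $\mathcal L$ on $\mathbb C$, of uniformly bounded norm, such that
$$\mathcal L(1)\ge0,\qquad \mathcal L(V(y)-\lambda)>0\ \text{ for }y\ge x,\qquad\mathcal L(p(x))\ge c|p(x)|.$$
There are four cases.

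*Type (I), $\zeta=0$.* Here $\arg p\in[\theta/2,\pi/2]$. Take $\mathcal L=\operatorname{Im}$.

*Type (I), $\zeta\ne0$.* The arguments of $p$ and of all $V(y)-\lambda$, $y\geq0$, lie in $[-2\delta,\theta+2\delta]$. Take $\mathcal L(w)=\operatorname{Re}(e^{-i\theta/2}w)$.

*Type (II), $x^m-\Lambda\ge(r+1)b$.* For $y\ge x$ we have $y^a\le C(y^m-\Lambda)$, hence $\operatorname{Re}(V(y)-\lambda)>0$. Also $|\arg p|\le\pi/4$. Take $\mathcal L=\operatorname{Re}$.

*Type (II), $x^m-\Lambda<(r+1)b$.* Either $\operatorname{Re}p^2\le0$, or $|p|^2=O(b)$ and (2.7) applies. In both cases $|\operatorname{Im}p|\ge c|p|$. If $\operatorname{Im}\zeta\le0$, then $\operatorname{Im}p>0$ and we take $\mathcal L=\operatorname{Im}$. Otherwise $\operatorname{Im}\zeta>4g$ and $\operatorname{Im}p<0$, and we take $\mathcal L(w)=2g\eta\operatorname{Re}w-\operatorname{Im}w$. Indeed, since $s^a\le1+s^m$, we have uniformly in $s\ge0$
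$$b^{-1}\mathcal L(V(Xs)-\lambda)=2g(s^m-1)-gs^a+\operatorname{Im}\zeta+o(1+s^m)>0 .$$

This proves (2.10). Now $A=(p+\mu)\psi$, so $A'/A=-p+(p'-q)/(p+\mu)$. Also $\log|A(L)|=O(\log\Lambda)$ and $\int_0^{x_1}\operatorname{Re}p=O(1)$. By (2.8),
$$\log|A(x_1)|=S(\lambda)+o(\kappa).$$
The ratio $Z=B/A=2p/(p+\mu)-1$ is bounded on $[x_1,L]$. Hence $|A|$ is comparable there to $|p\psi|+|\psi'|$.

If $\zeta=0$, the transfer matrix over $[0,x_0]$ and its inverse are polynomially bounded in $\Lambda$. Assertion 2 then follows from Lemma 2.3.

If $\zeta\ne0$, we use
$$Z'=2pZ+O\big((|p'|+|q|)/|p|\big).$$
On $[0,X/2]$ we have $\operatorname{Re}p\ge c\kappa/X$ and $|p|^2\ge c\Lambda$. For fixed $j$, the integral of the error term over $[0,jX/\kappa]$ is therefore $o(1)$. It follows that $\limsup|Z(0)|\le Ce^{-2cj}$ for every $j$. Thus $Z(0)\to0$, which gives Assertion 3 and then Assertion 2. ∎

**Proof of Proposition 2.4.** The function $\overline{\psi_{\bar\lambda}(-x)}$ solves the same equation as $\psi_\lambda$, and is square integrable at $-\infty$. The Wronskian of these two solutions is the holomorphic function
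$$D(\lambda)=-\psi_\lambda'(0)\overline{\psi_{\bar\lambda}(0)}-\psi_\lambda(0)\overline{\psi'_{\bar\lambda}(0)}=\psi_\lambda(0)\overline{\psi_{\bar\lambda}(0)}\,\big(\mu(\lambda)+\overline{\mu(\bar\lambda)}\big).$$
Its zeros are eigenvalues of $H$. Put
$$u_\Lambda(\zeta)=\kappa^{-1}\big(\log|D(\Lambda+b\zeta)|-2S(\Lambda)\big).$$
These functions are subharmonic in $|\zeta|<r$ and invariant under $\zeta\mapsto\bar\zeta$. By Lemma 2.5 they are uniformly bounded above, and
$$u_\Lambda(\zeta)=\kappa^{-1}\big(S(\lambda)+S(\bar\lambda)-2S(\Lambda)\big)+o(1),\qquad\zeta\in\Omega. \tag{2.11}$$
We show that (2.11) has a limit $u$, that $u$ continues harmonically to the half-disc $\Delta=\Pi\cap\{|\zeta|<r\}$, and that $u(\zeta)\to-\beta$ as $\zeta\to0$ in $\Delta$.

For type (II),
$$\kappa^{-1}S(\lambda)=\eta^{-1}\int_0^{L_0}\operatorname{Re}\sqrt{s^m-1+\eta(igs^a-\zeta)}\,ds.$$
For real $t\ne0$ and complex $w$ one has $|\operatorname{Re}\sqrt{t+w}-\operatorname{Re}\sqrt t|\le|w||t|^{-1/2}$. Dominated convergence therefore gives, on $\Omega$,
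$$u(\zeta)=-\int_0^1\frac{\operatorname{Im}\zeta+gs^a}{\sqrt{1-s^m}}\,ds-\operatorname{Re}\zeta\int_1^{L_0}\frac{ds}{\sqrt{s^m-1}}.$$
This function is affine, and $u(0)=-\beta$.

For type (I), put $w=1+\zeta$ and $I_v(w)=\int_0^{L_0}\sqrt{vs^m-w}\,ds$. Then $\kappa^{-1}S(\lambda)=\operatorname{Re}I_v(w)$. For $|\arg(-w)|<\delta$, rotation of the path of integration gives
$$I_v(w)=e^{-i\theta/m}I_{|v|}(w)+h(w).$$
Here $h$ is an integral over an arc of $|s|=L_0$, and is holomorphic in $|w|<4$. By continuation, the identity also holds in the lower half of this disc, up to the point $w=1-i0$. On $\Omega$ we obtain
$$u(\zeta)=2\cos\frac\theta m\,\operatorname{Re}I_{|v|}(w)+\operatorname{Re}h(w)+\operatorname{Re}h(\bar w)-2\operatorname{Re}I_v(1).$$
This expression is harmonic in $\Delta$. Its limit at $\zeta=0$ is $-2\sin(\theta/m)\operatorname{Im}I_{|v|}(1-i0)=-\beta$.

We now use the spectral hypothesis. It implies that, on any compact subset of $\Delta$, $D(\Lambda+b\zeta)$ has no zeros for large $\Lambda$, so that $u_\Lambda$ is harmonic there. The upper bound, Harnack's inequality and the identity theorem give $u_\Lambda\to u$ locally uniformly in all of $\Delta$. By symmetry, the sub-mean inequality and Fatou's lemma,
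$$\limsup_{\Lambda\to\infty}u_\Lambda(0)\le\frac1\pi\int_{-\pi}^0u(\varepsilon e^{i\varphi})\,d\varphi .$$
The right side tends to $-\beta$ as $\varepsilon\to0$. Finally, $D(\Lambda)=2|\psi_\Lambda(0)|^2\operatorname{Re}\mu(\Lambda)$ and $\log|\psi_\Lambda(0)|=S(\Lambda)+o(\kappa)$. This proves (2.6). ∎

We turn to the second step. For a function $\Phi$, define the kernel
$$F_z(s,s')=\frac z2\big[\Phi(z|s-s'|)-\Phi(z(s+s'))\big],\qquad 0\le s,s'\le1,$$
and its Fredholm determinant
$$\det(I+F_z)=\sum_{j\ge0}\frac1{j!}\int_{[0,1]^j}\det\big[F_z(s_l,s_{l'})\big]_{l,l'=1}^j\,ds_1\cdots ds_j. \tag{2.12}$$

**Proposition 2.6.** *Under the hypotheses of Theorem 2.2 there is a continuous function $\Phi:\mathbb R\to\mathbb C$ with the following properties.*

1. *$\tau(x)=\det(I+F_x)$ for all real $x$.*
2. *For each $\ell\ge2$ there is $R\in[R_0,C\ell^{m+1}]$ such that*
$$\Phi(t)=\Psi_\ell(t)+\frac1{\pi i}\int_R^\infty\frac{\operatorname{Re}\mu(k^2)}k\,e^{ikt}\,dk,\qquad|t|<\ell-1. \tag{2.13}$$
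*Here $\Psi_\ell$ extends holomorphically to $\Pi\cap\{|\operatorname{Re}t|<\ell-1\}$, and $|\Psi_\ell(t)|\le C\ell^Ce^{R|t|}$. The constants do not depend on $\ell$.*

Assertion 1 is the determinant form of the Gelfand–Levitan equation [9, 14], and $\Phi'$ is essentially Simon's $A$-amplitude [19]. We include a derivation because $V$ is complex and both half-lines are needed.

**Proof.** *Construction of $\Phi$.* Let $R=R_0+4\int_0^\ell|V|$. Let $f_\ell=e^{-ikx}n(x,k)$ be the solution, with $\lambda=k^2$ and potential $V1_{[0,\ell]}$, that equals $e^{-ikx}$ for $x\ge\ell$. Thus
$$n(x,k)=1+\int_x^\ell\frac{1-e^{-2ik(y-x)}}{2ik}V(y)n(y,k)\,dy.$$
For $\operatorname{Im}k\le0$ and $|k|\ge R$, iteration gives $|n-1|\le R/(2|k|)$. In this region put
$$\rho_\ell(k)=-\frac{f_\ell'(0)}{ikf_\ell(0)}-1=\frac1{ik}\int_0^\ell e^{-2iky}V(y)\,dy+O(R^2|k|^{-2}).$$
Let $\Gamma$ be the real axis, oriented to the right, with $[-R,R]$ replaced by the lower semicircle. By Plancherel's theorem and the Cauchy–Schwarz inequality, $\int_\Gamma|\rho_\ell||dk|\le C\ell^C$. Hence
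$$\phi_\ell(t)=\frac1{2\pi}\int_\Gamma\rho_\ell(k)e^{ikt}\,dk$$
is continuous. By Cauchy's theorem it vanishes for $t\le0$, and its transform $\hat\phi_\ell(k)=\int\phi_\ell(t)e^{-ikt}dt$ equals $\rho_\ell(k)$ for $\operatorname{Im}k<-R$.

Let $\ell'>\ell$. Evaluating the Wronskian of $f_\ell$ and $f_{\ell'}$ at $0$ and at $\ell$ gives $\rho_{\ell'}-\rho_\ell=O(e^{-2\ell|\operatorname{Im}k|})$ for large $|k|$. By the Paley–Wiener theorem, $\phi_{\ell'}=\phi_\ell$ on $t<2\ell$. Call the common function $\phi$, and set
$$\Phi(t)=\phi(t)-\overline{\phi(-t)}.$$

*Assertion 1.* Fix $0<x<\ell$. Let $y_1,y_2$ be the solutions with Cauchy data $(1,0)$ and $(0,1)$ at the origin. The transformation operator gives
$$ky_2(x,k)=\sin kx+\int_0^xK(x,t)\sin kt\,dt,\qquad K(x,x)=\frac12\int_0^xV,$$
with $K$ continuous. See [14, Ch. 1]; the construction needs only $V\in L^1_{\rm loc}$. Extend $K(x,\cdot)$ as an odd function supported in $[-x,x]$, and put $\sigma=\delta_x-\delta_{-x}+K(x,\cdot)$. Then $\hat\sigma=-2iky_2$, and so
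$$2f_\ell(x)/f_\ell(0)=2y_1+(1+\hat\phi_\ell)\hat\sigma.$$
The left side is $O(e^{-x|\operatorname{Im}k|})$ for $\operatorname{Im}k<-R$. It is therefore the transform of a distribution supported in $[x,\infty)$. The function $y_1$ is the transform of an even distribution with compact support. Taking odd parts on $(-x,x)$, we get $\sigma+\frac12\phi(|\cdot|)*\sigma=0$ there. For $0\le t\le x$ this reads
$$K(x,t)+F(t,x)+\int_0^xF(t,t')K(x,t')\,dt'=0,\qquad F(t,t')=\tfrac12\big[\phi(|t-t'|)-\phi(t+t')\big].$$

Let $d(x)$ be the Fredholm determinant of $I+F$ on $[0,x]$. By scaling, $d(x)=\det(I+F_x)$. As long as $d(x)\ne0$, the quotient $d'(x)/d(x)$ is the value at $(x,x)$ of the kernel of $(I+F)^{-1}F$. By the last equation this value is $-K(x,x)=\tau'(x)/\tau(x)$. Since $d(0)=1$ and $\tau$ never vanishes, $d=\tau$ on $x\ge0$. For negative arguments, use $F_{-x}=\overline{F_x}$ and $\tau(-x)=\overline{\tau(x)}$.

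*Assertion 2.* In the quadrant $\operatorname{Re}k\ge R$, $\operatorname{Im}k\le0$, put $\rho(k)=\mu(k^2)/(ik)-1$. Evaluate the Wronskian of $\psi/\psi(0)$ and $f_\ell$ at $0$ and at $\ell$. Lemma 2.3 and (2.5) give
$$|\rho(k)-\rho_\ell(k)|\le C\ell^m|k|^4e^{-\ell|\operatorname{Im}k|}.$$
For $\operatorname{Im}t>0$ and $|\operatorname{Re}t|<\ell-1$, we may therefore turn the path in $\int_R^\infty(\rho_\ell-\rho)e^{ikt}dk$ vertically downwards. For real $t$ with $|t|<\ell-1$ this yields
$$\phi(t)=h_\ell(t)+\lim_{\varepsilon\downarrow0}\frac1{2\pi}\int_R^\infty\rho(k)e^{ik(t+i\varepsilon)}dk,$$
where
$$h_\ell(t)=\frac1{2\pi}\int_{\Gamma\setminus[R,\infty)}\rho_\ell\, e^{ikt}dk+\frac1{2\pi}\int_R^{R-i\infty}(\rho_\ell-\rho)e^{ikt}dk.$$
On both paths $\operatorname{Re}k\le R$. Hence $h_\ell$ extends holomorphically to $\Pi\cap\{|\operatorname{Re}t|<\ell-1\}$, with $|h_\ell(t)|\le C\ell^Ce^{R|t|}$. Put $\Psi_\ell(t)=h_\ell(t)-\overline{h_\ell(-\bar t)}$. For real $k$ we have $\rho-\bar\rho=2\operatorname{Re}\mu(k^2)/(ik)$, which is integrable by (2.6). This gives (2.13). ∎

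**Proof of Theorem 2.2, Assertions 1 and 2.** By (2.6), the integral in (2.13) is entire if $\gamma>1$. If $\gamma=1$, it is holomorphic for $\operatorname{Im}t>-\beta$, and $\beta=2g/m$. The extensions of $\Phi$ obtained for different $\ell$ agree, because they have the same boundary values. Thus $\Phi$ extends holomorphically to $\Pi$, or to the strip $-2g/m<\operatorname{Im}t<0$, respectively.

The kernel $F_z$ involves only the values of $\Phi$ on the segment $[0,2z]$. By Hadamard's inequality, the series (2.12) converges locally uniformly up to the real axis. It therefore gives the required extension of $\tau$.

It remains to prove (2.1). For $\gamma>1$, take $\ell=|t|+2$ in (2.13). This gives
$$|\Phi(t)|\le\exp\big(C(1+|t|)^C\big),\qquad t\in\overline\Pi.$$
Fix $z\in\Pi$, write $N=N(z)$, and divide $[0,1]^2$ into squares of side $1/n$, where $n=\lceil2N^3\rceil$. On one such square let $\varsigma$ denote either $|s-s'|$ or $s+s'$, and let $\varsigma_0$ be its value at the centre.

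- If $\varsigma_0\le1/N$, then $|z\varsigma|\le2$, and $\Phi(z\varsigma)$ is bounded.
- If $\varsigma_0>1/N$, then $\varsigma$ is affine on the square. The disc of radius $N^{-2}$ about $z\varsigma_0$ lies in $\Pi$, and $|z\varsigma-z\varsigma_0|\le N^{-2}/2$. A Taylor polynomial of degree less than some $J\le CN^C$ therefore approximates $\Phi(z\varsigma)$ to within $1$.

Hence $F_z=P+E$, where $|E|\le CN$, $|P|\le\exp(CN^C)$, and $P$ is piecewise polynomial of rank at most $nJ$. Expand each determinant in (2.12) by columns. The terms with more than $nJ$ columns taken from $P$ vanish. Hadamard's inequality then gives
$$|\tau(z)|\le\exp(nJ\,CN^C)\sum_{j\ge0}\frac{j^{j/2}(2CN)^j}{j!}\le\exp(C'N^{C'}).$$
This is (2.1). ∎

**Proof of Assertion 3.** Fix $\ell$ large and $0<\beta'<\beta$. For small $y=-\operatorname{Im}t>0$, define $\Phi(t)$ by (2.13) with the upper limit of integration replaced by
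$$k(y)=\big(\beta'/(2y)\big)^{1/(1-\gamma)}.$$
For $k\le k(y)$ the integrand is $O(e^{-\beta'k^\gamma/2})$. This extension is therefore bounded and continuous up to the real axis, and it is $C^1$ below the axis. Only the upper limit contributes to $\bar\partial\Phi$, so
$$|\bar\partial\Phi(t)|\le C|k'(y)|e^{-\beta'k(y)^\gamma/2}\le C\exp(-cy^{-\gamma/(1-\gamma)}).$$
The last expression increases with $y$. Thus $\bar\partial_zF_z(s,s')$ satisfies (2.2), uniformly in $s,s'$. Define $\tau(z)$ by (2.12). Termwise differentiation and Hadamard's inequality give (2.2) for $\tau$. ∎

## 3. A class of unbounded perturbations with real spectrum in any dimension

In $L^2(\mathbb R^d)$, $d\ge1$, let
$$H_0=\sum_{j=1}^d\big(-\partial_j^2+\omega_j^2x_j^2\big),\qquad\omega_j=n_j\omega,$$
where $\omega>0$ and the $n_j$ are odd positive integers. Up to normalization, this is the condition on the frequencies used in [7].

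Let $\mathcal P$ be the parity operator and $E_0=\sum\omega_j$. The Hermite function with multi-index $l$ has energy $E_0+2\omega\sum n_jl_j$ and parity $(-1)^{\sum n_jl_j}$. The even and odd parts of the spectrum are therefore at distance at least $2\omega$, and
$$e^{it_0(H_0-E_0)}=\mathcal P,\qquad t_0=\pi/(2\omega). \tag{3.1}$$

**Theorem 3.1.** *Let $0<a<1$. Let $W$ be real and odd, and assume that for all multi-indices $\alpha$*
$$|\partial^\alpha W(x)|\le C^{|\alpha|+1}(|\alpha|!)^{1/a}(1+|x|)^{a-|\alpha|}. \tag{3.2}$$
*Then there is $g_0>0$ such that $H_0+igW$, with domain $D(H_0)$, has real discrete spectrum for all real $g$ with $|g|<g_0$.*

**Remarks**

1. Condition (3.2) survives the addition of any compactly supported function of Gevrey class $1/a$. Thus $W$ need not be analytic.
2. The exponent $1/a$ cannot be increased, by Theorem 4.1 below.

The proof removes the unbounded part of the perturbation by a non-unitary version of the averaging method [22]. We estimate commutators in weighted Fourier norms, as in [1]. For Gevrey weights in another non-self-adjoint problem, see [23]. We first approximate $W$ by bounded functions.

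**Lemma 3.2.** *There are $\delta>0$ and a real function $w$ such that*
$$W(x)=\int_{\mathbb R^d}\sin(\xi\cdot x)\,w(\xi)\,d\xi,\qquad|w(\xi)|\le C|\xi|^{-d-a}e^{-\delta|\xi|^a}.$$

**Proof.** For $n\ge d+2$, (3.2) gives $\|\partial_j^nW\|_{L^1}\le C^{n+1}n!^{1/a}$. Away from the origin, $\hat W$ is thus a function bounded by $C^{n+1}n!^{1/a}|\xi|^{-n}$. Optimizing in $n$ gives the required bound for $|\xi|\ge1$.

For $|\xi|\le1$, cut $W$ smoothly at $|x|\sim1/|\xi|$. Estimate the inner part in $L^1$, and integrate by parts $d+2$ times in the outer part. Both contributions are $O(|\xi|^{-d-a})$.

The function $w=i(2\pi)^{-d}\hat W$ is real and odd. The integral in the statement is $O(|x|^a)$, and its Fourier transform equals $\hat W$ away from the origin. It therefore differs from $W$ by an odd polynomial of sublinear growth, which must be zero. ∎

Let $W_\varepsilon$ be the same integral restricted to $|\xi|>\varepsilon$. It is real, odd and bounded, and
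$$|W(x)-W_\varepsilon(x)|\le C\varepsilon^{1-a}|x|. \tag{3.3}$$

**Proposition 3.3.** *There are $g_1,C>0$, independent of $\varepsilon$, with the following property. For real $g$ with $|g|<g_1$, the operator $H_0+igW_\varepsilon$ is similar to $H_0+B$, where $B^*=\mathcal PB\mathcal P$ and $\|B\|\le Cg^2$.*

**Proof.** The operator
$$G=\frac12\int_0^{t_0}e^{itH_0}W_\varepsilon e^{-itH_0}\,dt$$
is bounded and self-adjoint, and $\mathcal PG\mathcal P=-G$. By (3.1), the strong derivative of $e^{itH_0}Ge^{-itH_0}$ at $t=0$ is $-W_\varepsilon$. Hence $G$ is bounded on $D(H_0)$ and $[G,H_0]=-iW_\varepsilon$. It follows that
$$e^{gG}(H_0+igW_\varepsilon)e^{-gG}=H_0+B,\qquad B=i\sum_{n\ge1}\frac{n\,g^{n+1}}{(n+1)!}\operatorname{ad}_G^nW_\varepsilon.$$
Taking the adjoint of the $n$-th term multiplies it by $(-1)^{n+1}$, and so does conjugation by $\mathcal P$. Thus $B^*=\mathcal PB\mathcal P$. It remains to prove, uniformly in $\varepsilon$, that
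$$\|\operatorname{ad}_G^nW_\varepsilon\|\le C^nn!\qquad(n\ge1). \tag{3.4}$$

For $z=(z',z'')\in\mathbb R^{2d}$, let $T(z)=e^{i(z'\cdot x+z''\cdot D_x)}$ be the unitary Weyl operator. Then
$$[T(z),T(z_1)]=\chi(z,z_1)T(z+z_1),\qquad|\chi(z,z_1)|\le\min(2,|z||z_1|).$$
Moreover, $e^{itH_0}e^{i\xi\cdot x}e^{-itH_0}=T(z(t,\xi))$ with $|z(t,\xi)|\le C|\xi|$. Hence $G=\int T\,d\nu$ and $W_\varepsilon=\int T\,d\nu_0$, for finite complex measures $\nu$ and $\nu_0$. By Lemma 3.2 there is $s_0>0$ such that, uniformly in $\varepsilon$,
$$\int\min(2,r|z|)\,e^{s_0|z|^a}\,d(|\nu|+|\nu_0|)(z)\le C\min(r,r^a)\qquad(r>0). \tag{3.5}$$
Here we used $\int\min(1,r|\xi|)|\xi|^{-d-a}d\xi=Cr^a$, and the integrability of $|\xi|^{1-d-a}$ at the origin.

The commutator formula gives $\operatorname{ad}_G^nW_\varepsilon=\int T\,d\nu_n$ for finite measures $\nu_n$. Put $M_n(s)=\int e^{s|z|^a}d|\nu_n|$. Since $|z+z_1|^a\le|z|^a+|z_1|^a$, (3.5) gives
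$$M_{n+1}(s)\le C\int\min(|z|,|z|^a)\,e^{s|z|^a}d|\nu_n|(z),\qquad0\le s\le s_0.$$
Dividing (3.5) by $r$ and letting $r\to0$, we deduce that $M_1(s_0)\le C$. For $n\ge1$ and $s<s'\le s_0$ we deduce that $M_{n+1}(s)\le CM_n(s')/(s'-s)$. After $n$ steps of length $s_0/n$,
$$\|\operatorname{ad}_G^{n+1}W_\varepsilon\|\le M_{n+1}(0)\le C(Cn/s_0)^n.$$
This proves (3.4). ∎

**Proof of Theorem 3.1.** Choose $g_0\le g_1$ so that $\|B\|<\omega$ for $|g|<g_0$. Then $H_0+B$ has real spectrum. This is the situation of [7], and we recall the short argument with the indefinite product (cf. [13]).

Suppose that $(H_0+B)f=\lambda f$, with $\|f\|=1$ and $\lambda\notin\mathbb R$. Since $\mathcal P(H_0+B)$ is symmetric, $\langle\mathcal Pf,f\rangle=0$. The even and odd parts of $f$ thus both have squared norm $1/2$. Let $d_\pm$ be the distances from $\lambda$ to the even and odd spectra of $H_0$. Since $d_++d_-\ge2\omega$,
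$$\|B\|^2\ge\|(H_0-\lambda)f\|^2\ge\tfrac12(d_+^2+d_-^2)\ge\omega^2,$$
which is a contradiction.

Hence $H_0+igW_\varepsilon$ has real spectrum for every $\varepsilon$. The function $W$ is $H_0$-bounded with relative bound zero, so $H_0+igW$ has compact resolvent. By (3.3), $\|(W-W_\varepsilon)H_0^{-1}\|\to0$. Every eigenvalue of $H_0+igW$ is therefore a limit of eigenvalues of $H_0+igW_\varepsilon$ [12, §IV.3], and so is real. ∎

## 4. Odd imaginary perturbations of the one-dimensional harmonic oscillator

Let $W\in L^\infty_{\rm loc}(\mathbb R)$ be real and odd, with $W(x)/x^a\to1$ as $x\to+\infty$ for some $a>0$. Let $H(g)$ be the operator (1.2) on its maximal domain. For $a<1$ this domain is $D(H_0)$, as in Section 3. Since $H(-g)$ is the complex conjugate of $H(g)$, we take $g>0$. Set
$$\mathcal G=\{g>0:\ H(g)\text{ has at most finitely many non-real eigenvalues}\}.$$
Recall that $W$ is of Gevrey class $1/a$ if, on each compact interval, $|W^{(j)}|\le C^{j+1}j!^{1/a}$ for all $j$.

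**Theorem 4.1.**

1. *Let $0<a<1$. If $\mathcal G\ne\emptyset$, then $W$ is of Gevrey class $1/a$. Suppose in addition that $W$ satisfies (3.2) outside a compact set, for instance that $W=x^a$ for large $x$. Then the following are equivalent:*
   - *$\mathcal G\ne\emptyset$;*
   - *the spectrum of $H(g)$ is real for all small $g$;*
   - *$W$ is of Gevrey class $1/a$.*
2. *Let $a=1$. If $g\in\mathcal G$, then $W$ is real analytic and is meromorphic in $|\operatorname{Im}z|<g/2$.*
3. *Let $a>1$. If $W$ is a polynomial, then $\mathcal G=(0,\infty)$. Otherwise $\mathcal G\subset\{g_*,2g_*,3g_*,\dots\}$ for some $g_*>0$, and $\mathcal G$ is empty unless $W$ is meromorphic in $\mathbb C$ with at least one pole.*

**Remark.** Among all locally bounded odd real functions $W\sim x^3$, exactly the polynomials $W=x^3+\alpha x$, $\alpha\in\mathbb R$, give real spectrum for all small $g$. Necessity follows from Assertion 3. Conversely, the translation $x\mapsto x+i/(3g)$ turns the potential into $igx^3+i\big(g\alpha+1/(3g)\big)x$ plus a real constant. For small $g$ the coefficient of $ix$ is positive, and the spectrum is then real by [17, Corollary 3].

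**Proof.** For $a<2$ the potential is admissible of type (II), with $m=2$ and $\gamma=a$. For $a\ge2$ it is of type (I), with $m=a$. Let $Y(x)=\int_0^x(x-y)W(y)\,dy$. Then $Y$ is real, $Y''=W$, and
$$\Theta_g(x):=e^{x^4/24}\tau(x)=e^{-igY(x)/2}.$$
Theorem 2.2 applies for every $g\in\mathcal G$.

*Assertion 1.* Near a compact real interval, the extension of $\tau$ does not vanish. Its logarithm gives a continuous extension of $Y$ below the axis that satisfies (2.2) with $\gamma=a$. Since $Y$ is real on the axis, the rule $Y(\bar z)=\overline{Y(z)}$ extends it continuously to a full rectangle $Q$, with the same bound on $\bar\partial Y$. In $Q$, the function $Y$ differs by a holomorphic function from
$$\frac1\pi\int_Q\frac{\bar\partial Y(w)}{z-w}\,d^2w.$$
At real points, the $j$-th derivative of this integral is bounded by
$$Cj!\,\sup_{y>0}\,y^{-j-1}\exp(-cy^{-a/(1-a)})\le C^{j+1}j!^{1/a}.$$
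Thus $Y$, and hence $W$, is of Gevrey class $1/a$. A function of this class that satisfies (3.2) outside a compact set satisfies it everywhere. Theorem 3.1 then gives the stated equivalence.

*Assertion 2.* The function $\Theta_g$ is holomorphic in $-g/2<\operatorname{Im}z<0$ and has modulus one on $\mathbb R$. By reflection it is meromorphic in $|\operatorname{Im}z|<g/2$, with no zeros or poles on $\mathbb R$. The assertion follows from
$$Y'=\frac{2i}g\,\frac{\Theta_g'}{\Theta_g}. \tag{4.1}$$

*Assertion 3.* The polynomial case is due to Shin [18, Theorem 1.2]. His theorem concerns the equation
$$-f''+[(-1)^l(iz)^m-P(iz)]f=\lambda f,$$
where $m\ge3$ and $1\le l\le m-1$ are integers, and $P$ is a real polynomial of degree less than $m$. If decay is imposed along $\arg z=-\frac\pi2\pm\frac{(l+1)\pi}{m+2}$, then all but finitely many eigenvalues are real. After a dilation, $H(g)$ has this form with $m=a$ and one of the values $l=(m\pm1)/2$. The real half-axes lie in the Stokes sectors of the corresponding rays, so the two eigenvalue problems coincide.

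Now suppose only that $\mathcal G\ne\emptyset$. Reflection and (4.1) show that $Y'$ is meromorphic in $\mathbb C$, regular on $\mathbb R$, and symmetric under conjugation. Its poles in $\Pi$ are the zeros of $\Theta_g$ there.

If $Y'$ has a pole in $\Pi$, with residue $\varrho$, then $g\varrho/(2i)$ is a positive integer for every $g\in\mathcal G$. Since $Y$ does not depend on $g$, the set $\mathcal G$ consists of positive integer multiples of $g_*=2i/\varrho$.

If $Y'$ has no pole in $\Pi$, then $Y$ is entire. We show that it is a polynomial. Fix $g\in\mathcal G$. The function $\log\tau$ is holomorphic in $\Pi$, and its real part satisfies (2.1). The map $w=(z+i)/(z-i)$ sends $\Pi$ onto the unit disc, with
$$cN(z)\le(1-|w|)^{-1}\le CN(z)^3.$$
The Borel–Carathéodory inequality in the variable $w$ gives
$$|\log\tau(z)|\le CN(z)^C,\qquad z\in\Pi. \tag{4.2}$$
By symmetry, $|Y|\le CN^C$ on $\mathbb C\setminus\mathbb R$. The mean of $\log N$ over the unit disc centred at $z$ is $O(\log(2+|z|))$. The sub-mean inequality for $\log|Y|$ therefore gives $|Y(z)|\le C(1+|z|)^C$ in all of $\mathbb C$. Hence $Y$ and $W$ are polynomials. ∎

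The last argument also singles out the potentials of [2, 3] among all those of type (I).

**Corollary 4.2.** *Let $V$ be admissible of type (I). Suppose that $-d^2/dx^2+gV$ has asymptotically real spectrum for two values $g_1,g_2>0$ with irrational ratio. Then $V$ is the boundary value of a function holomorphic in $\Pi$ and, for one fixed choice of sign,*
$$V(x)=\pm|v|(ix)^m+o(|x|^m)\qquad\text{as }|x|\to\infty.$$

**Proof.** Let $f(x)=\int_0^x(x-y)V(y)\,dy$. By Theorem 2.2, both functions $\tau_j=e^{-g_jf/2}$ extend holomorphically to $\Pi$. Near the real axis, and hence throughout $\Pi$,
$$g_2\,\tau_1'/\tau_1=g_1\,\tau_2'/\tau_2.$$
Comparing residues shows that neither function has a zero. Thus $f$ extends holomorphically to $\Pi$, and $|f|\le CN^C$ as in (4.2).

The function $h(z)=(m+1)(m+2)f(z)(z-i)^{-m-2}$ is bounded on $\mathbb R$. Apply the Poisson inequality to $\log|h|$ in lower half-discs of radius $r\to\infty$. Seen from a fixed point, harmonic measure on the arc is $O(r^{-1})\,d\varphi$, so the arc contributes at most $O(r^{-1}\log r)$. Hence $h$ is bounded in $\Pi$.

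By Lindelöf's theorem, the limits of $h$ at $+\infty$ and $-\infty$ must then agree. These limits are $v$ and $\bar ve^{i\pi m}$. Therefore $ve^{-i\pi m/2}$ is real, which proves the assertion. ∎

## References

[1] D. Bambusi, S. Graffi, T. Paul, Normal forms and quantization formulae, *Commun. Math. Phys.* 207 (1999) 173.

[2] C. M. Bender, S. Boettcher, Real spectra in non-Hermitian Hamiltonians having PT symmetry, *Phys. Rev. Lett.* 80 (1998) 5243.

[3] C. M. Bender, S. Boettcher, P. N. Meisinger, PT-symmetric quantum mechanics, *J. Math. Phys.* 40 (1999) 2201.

[4] C. M. Bender, D. W. Hook, L. R. Mead, Conjecture on the analyticity of PT-symmetric potentials and the reality of their spectra, *J. Phys. A* 41 (2008) 392005; arXiv:0807.0424.

[5] N. Boussekkine, N. Mecherout, PT-symmetry and Schrödinger operators. The simple well case, *Math. Nachr.* 289 (2016) 13.

[6] E. Caliceti, S. Graffi, J. Sjöstrand, Spectra of PT-symmetric operators and perturbation theory, *J. Phys. A* 38 (2005) 185.

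[7] E. Caliceti, S. Graffi, J. Sjöstrand, PT symmetric non-selfadjoint operators, diagonalizable and non-diagonalizable, with real discrete spectrum, *J. Phys. A* 40 (2007) 10155.

[8] P. Dorey, C. Dunning, R. Tateo, Spectral equivalences, Bethe ansatz equations, and reality properties in PT-symmetric quantum mechanics, *J. Phys. A* 34 (2001) 5679.

[9] F. J. Dyson, Fredholm determinants and inverse scattering problems, *Commun. Math. Phys.* 47 (1976) 171.

[10] A. Eremenko, A. Gabrielov, PT-symmetric eigenvalues for homogeneous potentials, *J. Math. Phys.* 59 (2018) 053503.

[11] M. G. Gasymov, Spectral analysis of a class of second-order non-self-adjoint differential operators, *Funct. Anal. Appl.* 14 (1980) 11.

[12] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[13] H. Langer, C. Tretter, A Krein space approach to PT-symmetry, *Czech. J. Phys.* 54 (2004) 1113.

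[14] V. A. Marchenko, *Sturm–Liouville Operators and Applications*, Birkhäuser, 1986.

[15] L. Nedelec, Perturbations of non self-adjoint Sturm–Liouville problems, with applications to harmonic oscillators, arXiv:math/0406491.

[16] T. Ramond, Odd PT-symmetric oscillators: counting and reality of the spectrum through cross-ratios, arXiv:2612.06010.

[17] K. C. Shin, On the reality of the eigenvalues for a class of PT-symmetric oscillators, *Commun. Math. Phys.* 229 (2002) 543.

[18] K. C. Shin, Anharmonic oscillators in the complex plane, PT-symmetry, and real eigenvalues, *Potential Anal.* 35 (2011) 145; arXiv:1008.0905.

[19] B. Simon, A new approach to inverse spectral theory, I. Fundamental formalism, *Ann. of Math.* 150 (1999) 1029.

[20] J. Sjöstrand, PT symmetry and Weyl asymptotics, in *The Mathematical Legacy of Leon Ehrenpreis*, Springer, 2012.

[21] E. Trubowitz, The inverse problem for periodic potentials, *Comm. Pure Appl. Math.* 30 (1977) 321.

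[22] A. Weinstein, Asymptotics of eigenvalue clusters for the Laplacian plus a potential, *Duke Math. J.* 44 (1977) 883.

[23] H. Xiong, Boundary spectral estimates for semiclassical Gevrey operators, arXiv:2408.09098.
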